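\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}

\title{Restrictions of stable bundles on projective surfaces without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only Bogomolov's inequality and the Hodge index theorem, we give a short proof of an effective criterion for a stable bundle on a surface to have stable restriction to an integral curve. For curves proportional to the polarization it implies the main theorem of a paper of Kopper, with a better constant in rank at least three. We show that Kopper's statement is false in every other ample direction, where our criterion replaces it. We also prove his theorem on general bundles on the plane, with a better bound, without Bridgeland stability or exceptional bundles.
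\end{abstract}

\maketitle

\section{Introduction}

In this paper we give short proofs of effective restriction theorems for stable bundles on a smooth complex projective surface $X$ with an ample divisor $H$. For a sheaf $E$ of rank $r>0$, write
\[
\Delta(E)=\frac{c_1(E)^2}{2r^2}-\frac{\ch_2(E)}{r}.
\]
Bogomolov \cite{bogomolov} showed that a stable bundle stays stable on every smooth curve of class $dH$ once $d$ exceeds an explicit function of $r$ and $\Delta(E)$. Langer improved the bound as follows.

\begin{thm*}[Langer {\cite[Thm.~5.2]{langer}}]
Let $E$ be a $\mu_H$-stable bundle of rank $r\geq 2$ and $C\in|dH|$ a smooth curve. Then $E|_C$ is stable provided that
\[
\frac d2>r(r-1)\Delta(E)+\frac{1}{2r(r-1)H^2}.
\]
\end{thm*}

Feyzbakhsh \cite{feyzbakhsh} obtained such bounds by wall-crossing in the derived category. Building on her method, Kopper's main theorem \cite[Thm.~3.3]{kopper} asserts the same conclusion for an arbitrary integral curve $C$ satisfying
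\begin{equation}\label{eq:kopper}
\frac{C^2}{2H\cdot C}>r(r-1)\Delta(E)+\frac{1}{2r(r-1)H^2}.
\end{equation}

\emph{In this generality the assertion is false.} On $\PP^1\times\PP^1$ with $H=(1,1)$, a nonsplit extension of $\OO(2,-1)$ by $\OO$ is $\mu_H$-stable with $\Delta=1/2$. For a smooth curve of type $(6,3)$, inequality \eqref{eq:kopper} reads $2>9/8$. But the restriction has degree zero and a nonzero section, so it is not stable (Example \ref{ex:quadric}).

What is missing is a term measuring the distance from $C$ to the ray of $H$. Put
\[
\kappa(C)=\frac{(H\cdot C)^2}{H^2}-C^2.
\]
By the Hodge index theorem $\kappa(C)\geq0$, with equality exactly when $C$ is numerically proportional to $H$. Our first result applies to all integral curves, ample or not.

\begin{thm*}[\ref{thm:main}]
Let $C\subset X$ be an integral curve and $E$ a $\mu_H$-stable sheaf of rank $r\geq2$ that is locally free along $C$. Then $E|_C$ is stable provided that
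\[
\frac{H\cdot C}{H^2}>r^2\left(\Delta(E)+\frac{\kappa(C)}{8}\right)+\frac1{rH^2}.
\]
\end{thm*}

\begin{cor*}[\ref{cor:kopper}]
If $C$ is numerically proportional to $H$, then \eqref{eq:kopper} implies that $E|_C$ is stable.
\end{cor*}

\begin{remark}
On any polarized surface, the corollary fails along every other ray spanned by an ample divisor (Proposition \ref{prop:rays}). The theorem is sharp in rank two, with equality in examples where $\kappa(C)$ is arbitrarily large. Local freeness along $C$ cannot be dropped, since otherwise $E|_C$ has torsion.
\end{remark}

Kopper's second theorem \cite[Thm.~3.9]{kopper} concerns general bundles on $\PP^2$ with $\Delta\geq4$ and integral curves of degree $d>\sqrt{8\Delta+5}+5$. We prove it in full, with a smaller bound.

\begin{thm*}[\ref{thm:plane}]
Let $E$ be a general slope stable bundle on $\PP^2$ with $\Delta(E)\geq4$. Then $E|_C$ is stable for every integral curve $C$ of degree
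\[
d\geq\sqrt{8\Delta(E)+9}+2.
\]
\end{thm*}

Following Bogomolov and Langer, we attach to a quotient $Q$ of $E|_C$ the kernel $G$ of $E\to Q$, and we study its Harder--Narasimhan filtration. Langer works with the discriminant of $G$. Because the discriminant is not additive, he needs a Bogomolov inequality for unstable sheaves, which rests on a sum over all pairs of factors and a separate estimate for that sum \cite[Thm.~5.1, Lemma~1.4]{langer}. We use instead an additive function $\nu$ such that $Q$ destabilizes exactly when $\nu(G)\geq0$. The factors can then be treated one at a time.

The closest earlier argument is that of Du and Sun \cite[\S2]{du-sun}. They use an additive function of this kind for a smooth divisor numerically equivalent to a polarization of degree one, and for bundles whose $\ch_2$ has degree zero. Lemma \ref{lem:kernel} is their reduction, written for arbitrary $E$ and $C$. When $C$ is proportional to $H$, the function $\nu$ is also a multiple of the real part of the central charge at the top of the wall used in \cite{feyzbakhsh, kopper}.

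We add two steps to this reduction. Completing a square before applying the Hodge index theorem handles all curve classes at once. Using integrality on each factor lowers the coefficient of $\Delta(E)$ in the bound for $d$ from $2r(r-1)$ to $r^2$. (Langer obtained the coefficient $r^2$ for semistability on a \emph{general} curve \cite[Thm.~2.5]{langer-note}.) On the plane, Kopper relies on the computation of the effective wall by Coskun, Huizenga and Woolf \cite{chw}. We replace it by a bound on sections of subsheaves, which we check on one sheaf built from a plane cubic.

\subsection*{Structure of this paper}
Section \ref{sec:prelim} lists the standard facts we use. Section \ref{sec:restriction} proves both restriction theorems. Section \ref{sec:examples} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$. Our general reference is \cite{huybrechts-lehn}.

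\subsection{Sheaves on surfaces}
The slope of a sheaf $F$ of positive rank on $X$ is $\mu_H(F)=H\cdot c_1(F)/(H^2\rk F)$, and stability always means slope stability. A torsion-free sheaf has a Harder--Narasimhan filtration, whose factors are torsion-free and semistable with strictly decreasing slopes. We use two inequalities:
\begin{enumerate}
\item (Bogomolov \cite[Thm.~3.4.1]{huybrechts-lehn}) $\Delta(F)\geq0$ if $F$ is torsion-free and semistable.
\item (Hodge index) $\xi^2\leq(H\cdot\xi)^2/H^2$ for every $\mathbb Q$-divisor $\xi$.
\end{enumerate}
For a $\mathbb Q$-divisor $D$ put $\ch^D=e^{-D}\ch$, so that
\[
\ch_1^D=c_1-D\rk,\qquad \ch_2^D=\ch_2-D\cdot c_1+\tfrac12D^2\rk.
\]
Replacing $\ch$ by $\ch^D$ in the definition of $\Delta$ does not change its value.

\subsection{Sheaves on curves}
A sheaf $Q$ of rank $k>0$ on an integral curve $C\subset X$ has degree $\deg Q=\chi(Q)-k\chi(\OO_C)$ and slope $\mu(Q)=\deg Q/k$. A bundle on $C$ is stable if and only if every nonzero torsion-free quotient of smaller rank has larger slope.

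As sheaves on $X$, both $Q$ and $\OO_C^{\oplus k}$ have rank zero and first Chern class $kC$. By Riemann--Roch on $X$, their second Chern characters therefore differ by $\deg Q$. Hence
\begin{equation}\label{eq:chQ}
\ch(Q)=\left(0,\ kC,\ \deg Q-\tfrac12kC^2\right).
\end{equation}

\section{Stable restrictions}\label{sec:restriction}

Throughout this section $C\subset X$ is an integral curve and $E$ is a $\mu_H$-stable sheaf of rank $r\geq 2$ that is locally free along $C$. Put $D=c_1(E)/r$ and define
\[
\nu(F)=2\ch_2^D(F)+C\cdot\ch_1^D(F)+2\Delta(E)\rk F.
\]
This function is additive in exact sequences. If $F$ has positive rank and $\xi=c_1(F)/\rk F-D$, then
\begin{equation}\label{eq:nu}
\frac{\nu(F)}{\rk F}=\xi\cdot(\xi+C)+2\Delta(E)-2\Delta(F).
\end{equation}

\begin{lemma}\label{lem:kernel}
If $E|_C$ is not stable, then there is a sheaf $G$ with $E(-C)\subset G\subset E$ and $\nu(G)\geq0$ whose Harder--Narasimhan factors $F_1,\dots,F_n$ satisfy
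\[
\mu_H(E)>\mu_H(F_1)>\dots>\mu_H(F_n)>\mu_H(E(-C)).
\]
\end{lemma}

\begin{proof}
Choose a quotient $Q$ of $E|_C$ of rank $0<k<r$ with $\mu(Q)\leq\mu(E|_C)=D\cdot C$, and let $G$ be the kernel of $E\to Q$. We have $\nu(E)=0$ by \eqref{eq:nu}, so \eqref{eq:chQ} gives
\[
\nu(G)=-\nu(Q)=2(kD\cdot C-\deg Q)\geq0.
\]
If $n=1$, the slope inequalities follow from $c_1(G)=c_1(E)-kC$. If $n\geq2$, then $F_1$ is a subsheaf of $E$ of smaller rank, so $\mu_H(F_1)<\mu_H(E)$. The map $E(-C)\to F_n$ is surjective away from $C$, so its image $I$ has rank $\rk F_n<r$. Thus $\mu_H(F_n)\geq\mu_H(I)>\mu_H(E(-C))$.
\end{proof}

\begin{thm}\label{thm:main}
The restriction $E|_C$ is stable provided that
\begin{equation}\label{eq:main}
\frac{H\cdot C}{H^2}>r^2\left(\Delta(E)+\frac{\kappa(C)}{8}\right)+\frac1{rH^2}.
\end{equation}
\end{thm}

\begin{proof}
Suppose not, and take $G$ as in Lemma \ref{lem:kernel}. Put $h=H\cdot C$, $r_i=\rk F_i$, $\xi_i=c_1(F_i)/r_i-D$ and $u_i=-H\cdot\xi_i$. The lemma says that $0<u_i<h$. By the Hodge index theorem,
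\[
\xi_i\cdot(\xi_i+C)=\left(\xi_i+\frac C2\right)^2-\frac{C^2}4\leq\frac{(h/2-u_i)^2}{H^2}-\frac{C^2}4=\frac{\kappa(C)}4-\frac{u_i(h-u_i)}{H^2}.
\]
Since $\Delta(F_i)\geq0$, adding up \eqref{eq:nu} over the factors gives
\begin{equation}\label{eq:sum}
0\leq\nu(G)\leq2r\left(\Delta(E)+\frac{\kappa(C)}8\right)-\frac1{H^2}\sum_{i=1}^nr_iu_i(h-u_i).
\end{equation}
Two numbers that are at least $\epsilon$ and have sum $h$ have product at least $\epsilon(h-\epsilon)$. Now $u_i$ and $h-u_i$ are positive integer multiples of $1/(rr_i)$, so each term of the sum is at least $\frac1r(h-\frac1r)>0$. If $n=1$, they are multiples of $1/r$, and the single term is at least $h-\frac1r$. In all cases the sum is at least $\frac2r(h-\frac1r)$. Substituting this in \eqref{eq:sum} and multiplying by $r/2$ contradicts \eqref{eq:main}.
\end{proof}

\begin{cor}\label{cor:kopper}
If $C$ is numerically proportional to $H$, then \eqref{eq:kopper} implies that $E|_C$ is stable.
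\end{cor}

\begin{proof}
Here $\kappa(C)=0$ and $C^2/(H\cdot C)=H\cdot C/H^2$. If $\Delta(E)=0$, then \eqref{eq:main} holds because $H\cdot C\geq1$. Otherwise $2r^2\Delta(E)$ is a positive integer, and twice the right side of \eqref{eq:kopper} exceeds the right side of \eqref{eq:main} by
\[
\frac{r-2}{r}\left(r^2\Delta(E)-\frac1{(r-1)H^2}\right)\geq0.\qedhere
\]
\end{proof}

\subsection{General bundles on the plane}
Now let $X=\PP^2$, let $H$ be a line, and write $\mu$ for $\mu_H$. Riemann--Roch reads
\[
\frac{\chi(F)}{\rk F}=P(\mu(F))-\Delta(F),\qquad P(x)=\frac{(2x+3)^2-1}{8}.
\]
Fix the Chern character $\vv$ of a stable bundle, with rank $r$, slope $\mu$ and discriminant $\Delta\geq4$. After a twist we may assume that
\begin{equation}\label{eq:normal}
\sqrt{8\Delta+9}\leq2\mu+3<\sqrt{8\Delta+9}+2.
\end{equation}

We need two more classical results. A torsion-free sheaf $F$ is \emph{prioritary} if $\Ext^2(F,F(-1))=0$, or equivalently $\Hom(F,F(-2))=0$. Stable bundles are prioritary.

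\begin{thm*}[Hirschowitz--Laszlo \cite{hirschowitz-laszlo}]
The stack of prioritary sheaves on $\PP^2$ with a given Chern character is irreducible if it is nonempty.
\end{thm*}

\begin{thm*}[Atiyah \cite{atiyah}]
An elliptic curve carries semistable bundles of every positive rank and every degree.
\end{thm*}

A semistable bundle $S$ on an elliptic curve has $H^0(S)=0$ if $\mu(S)<0$, and dually $H^1(S)=0$ if $\mu(S)>0$. Applying this to $S$ and to $S(-p)$ for points $p$, we see that $S$ is globally generated if $\mu(S)>1$, and that
\begin{equation}\label{eq:elliptic}
h^0(S)\leq\max\{\mu(S),1\}\rk S.
\end{equation}

For very large twists, the next inequality is the familiar criterion for Gieseker semistability of Le Potier and Simpson \cite[Thm.~4.4.1]{huybrechts-lehn}. We need it at the twist \eqref{eq:normal}. Testing an open condition on a prioritary sheaf is a standard device; see \cite{hirschowitz-laszlo, coskun-huizenga}.

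\begin{prop}\label{prop:sections}
Assume \eqref{eq:normal} and put $m=\chi(\vv)/r$. If $E$ is a general stable bundle of character $\vv$, then
\begin{equation}\label{eq:sections}
h^0(A)\leq m\rk A\quad\text{for every subsheaf }A\subset E.
\end{equation}
\end{prop}

\begin{proof}
We first check that \eqref{eq:sections}, together with $H^1(E)=H^2(E)=0$, is an open condition in flat families of torsion-free sheaves of character $\vv$. The vanishing is open, and where it holds the spaces $H^0(E)$ form a vector bundle. Condition \eqref{eq:sections} fails exactly when some subspace $U\subset H^0(E)$ generates a subsheaf of rank less than $\dim U/m$. This rank is lower semicontinuous on each relative Grassmannian, because sections that are independent at a point where $E$ is locally free remain so under deformation. The Grassmannians are proper, so failure is a closed condition. By irreducibility, it now suffices to find one prioritary sheaf $E_0$ of character $\vv$ that satisfies the vanishing and \eqref{eq:sections}.

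Put $a=\lfloor\mu\rfloor$. By \eqref{eq:normal} we have $a\geq1$ and $1\leq m<\mu+2$. It follows that
\[
1\leq m<3a-1.
\]
Indeed, $m<a+3\leq3a-1$ if $a\geq2$, while $m<P(2)-4=2$ if $a=1$.

Choose $a_1,\dots,a_r\in\{a,a+1\}$ with sum $r\mu$, and fix a smooth cubic $\Gamma$. Let $Z_i$ be a set of $h^0(\OO(a_i-3))$ general points off $\Gamma$, and put $W=\bigoplus_iI_{Z_i}(a_i)$. Since $a_i-3\geq-2$, the sheaf $W(-3)$ has no cohomology. Let $V$ be a semistable bundle on $\Gamma$ of rank $r$ and slope $m$. Each $V^\vee(a_i)$ has slope $3a_i-m>1$ and so is globally generated. Hence some map $V\to W|_\Gamma=\bigoplus_i\OO_\Gamma(a_i)$ is invertible at a point, and therefore injective. Let $E_0\subset W$ be the preimage of $V$, so that
\[
0\to W(-3)\to E_0\to V\to0.
\]

The sheaf $E_0$ has the same cohomology as $V$, so $H^1(E_0)=H^2(E_0)=0$ and $\chi(E_0)=rm$. It has finite colength in $\bigoplus_i\OO(a_i)$, so its character is $\vv$. A map $E_0\to E_0(-2)$ extends to the double duals and vanishes because $|a_i-a_j|\leq1$. Thus $E_0$ is prioritary.

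Finally, let $A\subset E_0$ have image $B\subset V$. The rank of $B$ on $\Gamma$ is at most $\rk A$, since $A$ is free at the generic point of $\Gamma$. The Harder--Narasimhan factors of $B$ have slope at most $m$. As $H^0(W(-3))=0$ and $m\geq1$, inequality \eqref{eq:elliptic} gives $h^0(A)\leq h^0(B)\leq m\rk A$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $E$ be a general stable bundle on $\PP^2$ with discriminant $\Delta\geq4$. Let $A\subset E$ be a nonzero subsheaf whose Harder--Narasimhan slopes lie in $[\mu(E)-\sqrt{2\Delta},\,\mu(E))$, and put $x=\mu(A)-\mu(E)$. Then for all $d\geq\sqrt{8\Delta+9}+2$,
\[
x(x+d)+2\Delta-2\Delta(A)<0.
\]
\end{lemma}

\begin{proof}
The statement is invariant under twisting, so assume \eqref{eq:normal} and \eqref{eq:sections}. The slopes of $A$ are at least $\mu-\sqrt{2\Delta}>-3$, so $H^2(A)=\Hom(A,\OO(-3))^\vee=0$. Therefore $\chi(A)\leq h^0(A)\leq m\rk A$. By Riemann--Roch this says
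\[
x(x+2\mu+3)+2\Delta-2\Delta(A)\leq0.
\]
The claim follows because $x<0$ and $d>2\mu+3$.
\end{proof}

\begin{thm}\label{thm:plane}
Let $E$ be a general slope stable bundle on $\PP^2$ with discriminant $\Delta\geq4$. Then $E|_C$ is stable for every integral curve $C$ of degree $d\geq\sqrt{8\Delta+9}+2$.
\end{thm}

\begin{proof}
Dualizing is an isomorphism between moduli spaces of stable bundles, so we may assume that Lemma \ref{lem:plane} holds for both $E$ and $E^\vee$. This assumption does not involve $C$. Suppose that $E|_C$ is not stable, and take $G$ as in Lemma \ref{lem:kernel}. Put $x_i=\mu(F_i)-\mu(E)\in(-d,0)$ and $s=\sqrt{2\Delta}<d/2$. We sort the factors into three groups and show that each nonempty group contributes negatively to $\nu(G)$.

The factors with $x_i\geq-s$ make up a subsheaf $A\subset G\subset E$. Lemma \ref{lem:plane} and \eqref{eq:nu} give $\nu(A)<0$.

A factor with $s-d<x_i<-s$ has $x_i(x_i+d)<-s^2=-2\Delta$. Bogomolov's inequality and \eqref{eq:nu} give $\nu(F_i)<0$.

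The factors with $x_i\leq s-d$ make up a torsion-free quotient $B$ of $G$. The map $E(-d)\to B$ is generically surjective, so its dual embeds $A'=B^\vee(-d)$ in $E^\vee$. The Harder--Narasimhan slopes of $A'$ are $\mu(E^\vee)-x_i-d$, and $-x_i-d\in[-s,0)$. Thus Lemma \ref{lem:plane} applies to $A'$. The substitution $x\mapsto-x-d$ preserves $x(x+d)$, and $\Delta(B)\geq\Delta(B^{\vee\vee})=\Delta(A')$. Hence \eqref{eq:nu} gives $\nu(B)<0$.

By additivity $\nu(G)<0$, a contradiction.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We now show that \eqref{eq:kopper} does not suffice when $C$ is not proportional to $H$. The first example also shows that the inequality in Theorem \ref{thm:main} must be strict.

\begin{example}\label{ex:quadric}
Let $X=\PP^1\times\PP^1$, $H=(1,1)$ and $L=(n+1,-n)$ with $n\geq1$. Since $h^1(\OO(-L))=n(n+1)$, there is a nonsplit extension
\[
0\to\OO\to E\to\OO(L)\to0.
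\]
Here $H\cdot L=1$ and $\Delta(E)=-L^2/8=n(n+1)/4$. If $E$ were not $\mu_H$-stable, it would contain a line bundle $N$ with $H\cdot N\geq1$. Such an $N$ has no nonzero map to $\OO$, so it maps nontrivially to $\OO(L)$. By degree this map is an isomorphism, which splits the sequence. Hence $E$ is $\mu_H$-stable.

Let $C$ be a smooth curve in the very ample class $(2n+1)(n+1,n)$. Then $L\cdot C=0$, so $E|_C$ has degree zero. It contains $\OO_C$ and is therefore not stable. Nevertheless \eqref{eq:kopper} holds, since
\[
\frac{C^2}{2H\cdot C}=n(n+1)>\frac{n(n+1)}2+\frac18.
\]
Moreover $H\cdot C=(2n+1)^2$ and $\kappa(C)=(2n+1)^2/2$, so both sides of \eqref{eq:main} equal $(2n+1)^2/2$.
\end{example}

The failure comes from the dependence of stability on the polarization. The standard construction of stable rank two bundles \cite[\S5.1]{huybrechts-lehn} produces it in every direction.

\begin{prop}\label{prop:rays}
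Let $H'$ be an ample divisor on $X$ that is not numerically proportional to $H$. There is a $\mu_H$-stable bundle $E$ of rank two such that $E|_C$ is not semistable for any integral curve $C\in|tH'|$, $t\geq1$. These curves satisfy \eqref{eq:kopper} for $t\gg0$.
\end{prop}

\begin{proof}
Choose a divisor $L$ with $H\cdot L>0>H'\cdot L$. Effective divisors of $H$-degree at most $H\cdot L/2$ form a bounded family, so a general set $Z$ of sufficiently many points lies on none of them. We may also assume that no member of $|K_X+L|$ contains all but one point of $Z$. The Cayley--Bacharach condition then holds, and Serre's construction \cite[Thm.~5.1.1]{huybrechts-lehn} gives a bundle
\[
0\to\OO\to E\to I_Z(L)\to0.
\]
A line bundle $N\subset E$ with $H\cdot N\geq H\cdot L/2$ would map nontrivially to $I_Z(L)$, placing $Z$ on a divisor of $H$-degree at most $H\cdot L/2$. So $E$ is $\mu_H$-stable. For $C\in|tH'|$, the bundle $E|_C$ has negative degree and a nonzero section, so it is not semistable. The left side of \eqref{eq:kopper} grows linearly in $t$.
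\end{proof}

\begin{remark}
The gap in the proof of \cite[Thm.~3.3]{kopper} is in its last paragraph. In the notation of that paper, the twisting divisor is chosen so that $H^2\Delta_{H,D}(E)=\Delta(E)$. This forces $H^2\Delta_{H,D}(E(-C))=\Delta(E)+\kappa(C)/2$. Hence the estimate for the walls of $E$ does not carry over to $E(-C)[1]$ when $\kappa(C)>0$.
\end{remark}

\end{document}
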